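\documentclass[11pt]{article}
\usepackage{amssymb,amsthm,amsmath,enumitem}
\usepackage[margin=1in]{geometry}
\setlist{itemsep=0pt}
\setlist[enumerate]{label=(\alph*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{question}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exa}[thm]{Example}
\DeclareMathOperator{\nbc}{nbc}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pl}{pl}
\newcommand{\cC}{\mathcal C}
\newcommand{\cI}{\mathcal I}
\newcommand{\ep}{\varepsilon}

\begin{document}

\title{Pattern-avoiding spanning forests:\\ broken circuits, roots, and unimodality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $F^\Pi(G,t)$ be the generating function for the spanning forests of a vertex-ordered graph $G$ that avoid a set $\Pi$ of permutation patterns. For increasing forests, where $\Pi=\{21\}$, this polynomial has integer roots, and Hallam, Martin, and Sagan bounded its coefficients by those of the chromatic polynomial. They obtained the same bound for $\Pi=\{231,312,321\}$ on triangle-free graphs. We determine every $\Pi$ for which the bound holds on all graphs, together with the cases of equality, and every $\Pi$ for which it holds on all triangle-free graphs. In the second case the only obstructions are $C_4$ and $K_{2,3}$. We also answer their two questions about roots and unimodality in the form that asks for all graphs at once. Apart from trivial cases, only increasing forests always give real roots, and only increasing forests and unrestricted forests always give unimodal coefficients. Every other set of patterns produces arbitrarily many peaks on bipartite graphs of arbitrarily large girth.
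\end{abstract}

\section{Introduction}

The aim of this paper is to find all sets of patterns to which the theorems of Hallam, Martin, and Sagan~\cite{HMS} on increasing spanning forests extend. We begin with the definitions needed to make this precise.

Graphs are finite and simple, with totally ordered vertices, and a tree is rooted at its smallest vertex. A \emph{word} is a finite sequence of distinct elements of a totally ordered set. It \emph{avoids} a set $\Pi$ of permutations if none of its subsequences is order-isomorphic to a member of $\Pi$.

\begin{defn}
A \emph{$\Pi$-forest} of a graph $G$ is a spanning forest in which every path starting at a root avoids $\Pi$. If $G$ has $n$ vertices and $f^\Pi_m(G)$ of its $\Pi$-forests have $m$ edges, then we put
\[
F^\Pi(G,t)=\sum_{m\ge0}f^\Pi_m(G)\,t^{n-m}.
\]
\end{defn}

The $\{21\}$-forests are called \emph{increasing}, and the $\{231,312,321\}$-forests are called \emph{tight}. For example, on the triangle both $\Pi=\{21\}$ and $\Pi=\{123\}$ give $t(t+1)(t+2)$, while $\Pi=\emptyset$ gives $t(t^2+3t+3)$. If $\Pi$ contains $1$ or $12$ then $F^\Pi(G,t)$ is $0$ or $t^n$. \emph{We exclude these trivial cases throughout.}

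Order the edges of $G$ lexicographically. A \emph{broken circuit} is a cycle with its smallest edge removed. In other words, it is a path $a,x,\dots,b$ whose smallest vertex is $a$, with $b<x$ and $ab\in E(G)$. An \emph{NBC set} is a set of edges containing no broken circuit, and $\nbc_m(G)$ counts those with $m$ edges. By Whitney's theorem~\cite{Wh}, the chromatic polynomial is
\[
P(G,t)=\sum_{m\ge0}(-1)^m\nbc_m(G)\,t^{n-m}.
\]
The vertex order is a \emph{perfect elimination order} (PEO) if the smaller neighbors of each vertex form a clique. Our starting point is the following.

\begin{thm}[{\cite{HS}; \cite[Theorem 2.4 and Proposition 5.3]{HMS}}]\label{known}
Let $G$ be a graph.
\begin{enumerate}
\item We have $F^{\{21\}}(G,t)=\prod_v(t+d_v)$, where $d_v$ is the number of smaller neighbors of $v$.
\item Every increasing forest is an NBC set. If the order is a PEO, then every NBC set is increasing. Otherwise some NBC set with two edges is not increasing.
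\item If $G$ is triangle-free, then every tight forest is an NBC set.
\end{enumerate}
\end{thm}

Thus the \emph{broken circuit bound}
\begin{equation}\label{bound}
f^\Pi_m(G)\le\nbc_m(G)\quad\text{for all }m
\end{equation}
holds for increasing forests on all graphs, and for tight forests on triangle-free graphs. The paper~\cite{HMS} closes by asking for which $\Pi$ and $G$ the polynomial $F^\Pi(G,t)$ has integer roots, and for which its coefficients are unimodal or log-concave. Abdesselam~\cite{Ab} has since given an injective proof of log-concavity for increasing forests. Pattern avoidance in arbitrary rooted labeled forests, with no ambient graph, has been studied by Anders and Archer~\cite{AA}, Garg and Peng~\cite{GP}, and Ren~\cite{Ren}. We know of no earlier work on the two questions for other sets $\Pi$.

Different sets of patterns can define the same forests, because a path from a root always begins with its minimum. To remove this redundancy, define the \emph{address} of a vertex to be the path from the root to that vertex, with the root omitted. Let $\cC=\cC(\Pi)$ be the set of words that still avoid $\Pi$ when a new smallest entry is placed in front. Then a forest is a $\Pi$-forest exactly when all its addresses lie in $\cC$. The set $\cC$ is a \emph{class}, meaning that it is closed under order-isomorphism and taking subsequences, and it contains the words of length at most $1$. It contains every word only when $\Pi=\emptyset$. It is the class $\cI$ of all increasing words exactly when $\Pi$ contains $21$ or $132$ and no identity permutation.

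Our first theorem gives the full range of the broken circuit bound in both settings.

\begin{thm}\label{mainbound}
Let $\Pi$ be a set of patterns.
\begin{enumerate}
\item The bound~\eqref{bound} holds for all graphs if and only if $\cC$ does not contain both $12$ and $21$.
\item The bound~\eqref{bound} holds for all triangle-free graphs if and only if $\cC$ contains none of the pairs
\begin{gather}
\{123,321\},\quad\{132,231\},\quad\{213,312\},\label{pairs3}\\
\{1234,3412\},\quad\{2341,4123\},\quad\{4321,2143\},\quad\{3214,1432\}.\label{pairs4}
\end{gather}
This happens if and only if~\eqref{bound} holds for every ordering of $C_4$ and of $K_{2,3}$.
\end{enumerate}
\end{thm}

For instance, part (a) applies to $\Pi=\{123\}$, and part (b) applies to $\{213,231,321\}$ and $\{312,321,1243\}$. The factorization in Theorem~\ref{known}(a), on the other hand, characterizes increasing forests.

\begin{thm}\label{mainroots}
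The following are equivalent:
\begin{enumerate}
\item $F^\Pi(G,t)$ has only integer roots for every $G$;
\item $F^\Pi(G,t)$ has only real roots for every $G$;
\item $F^\Pi(G,t)=(-1)^nP(G,-t)$ whenever the order on $G$ is a PEO;
\item $\cC=\cI$.
\end{enumerate}
\end{thm}

We deduce this from a dichotomy for unimodality.

\begin{thm}\label{mainuni}
If $\Pi=\emptyset$ or $\cC=\cI$, then the sequence $f^\Pi_m(G)$ is log-concave and unimodal for every $G$. For every other $\Pi$, and all positive integers $j$ and $g$, there are a bipartite graph $G$ of girth at least $g$ and indices $m_0<\dots<m_{2j}$ such that
\[
f^\Pi_{m_0}(G)>f^\Pi_{m_1}(G)<f^\Pi_{m_2}(G)>\dots<f^\Pi_{m_{2j}}(G).
\]
This sequence is neither unimodal nor log-concave.
\end{thm}

In particular, the numbers of tight forests of a triangle-free graph need not be unimodal, although they are log-concave for the quasi-perfect orderings of~\cite[Section 5]{HMS}.

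Section~\ref{all} gives an injection into NBC trees. It proves Theorem~\ref{mainbound}(a) and leads to the cases of equality, Theorem~\ref{equality}. Section~\ref{trifree} proves Theorem~\ref{mainbound}(b) by deletion and contraction.

In Section~\ref{parts} we construct graphs on which $\Pi$-forests behave like the Ising model, and in Section~\ref{uni} we use them to prove Theorems~\ref{mainroots} and~\ref{mainuni}. The idea of defeating unimodality by balancing two large families with different typical sizes appears in the work of Bhattacharyya and Kahn~\cite{BK} on independent sets. Coexisting phases on expanders are also a familiar tool in the complexity of counting; see~\cite{DFJ}. What is new here is that such phases can be produced from an arbitrary permutation class. We end with partial results on the questions of~\cite{HMS} for an individual graph.

\section{The broken circuit bound}\label{all}

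In this section we prove Theorem~\ref{mainbound}(a) and determine when equality holds. We first reduce the problem to spanning trees.

For a graph $H$, let $\mu(H)$ be the number of NBC spanning trees, and let $\tr_\cC(H)$ be the number of spanning trees whose addresses all lie in $\cC$. By Whitney's theorem, $\mu(H)$ is the absolute value of the linear coefficient of $P(H,t)$. So it does not depend on the vertex order, and
\begin{equation}\label{dc}
\mu(H)=\mu(H-e)+\mu(H/e),
\end{equation}
where parallel edges of $H/e$ are merged. In particular, adding edges cannot decrease $\mu$. Sorting forests by the vertex sets of their trees gives
\begin{equation}\label{blocks}
f^\Pi_m(G)=\sum\prod_B\tr_\cC(G[B]),\qquad \nbc_m(G)=\sum\prod_B\mu(G[B]),
\end{equation}
where both sums are over the partitions of $V(G)$ into $n-m$ blocks $B$. To prove~\eqref{bound} for all graphs of girth at least $g$, it is therefore enough to prove $\tr_\cC(H)\le\mu(H)$ for these graphs.

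There is also a useful symmetry. Let $H^*$ be obtained from $H$ by reversing the order on all vertices other than the smallest. Let $\cC^*$ be obtained from $\cC$ by reversing the order on the entries of each word, so that $132$ becomes $312$. Then
\begin{equation}\label{flip}
\tr_\cC(H)=\tr_{\cC^*}(H^*)\quad\text{and}\quad\mu(H)=\mu(H^*).
\end{equation}

We write $\overline w$ for the word $w$ read backwards. The next proof uses the known description of lexicographic NBC trees by smallest neighbors; see, for example,~\cite[Section 3]{Ab}.

\begin{lem}\label{inject}
Let $g\ge3$. Suppose that $231,321\notin\cC$, and that no word $w$ of length $g-1$ has $w,\overline w\in\cC$. Then $\tr_\cC(H)\le\mu(H)$ for every graph $H$ of girth at least $g$.
\end{lem}

\begin{proof}
Let $T$ be a spanning tree counted by $\tr_\cC(H)$. Write $T_{>a}$ and $T_{\ge a}$ for its restrictions to the vertices greater than $a$ and at least $a$. Whenever an edge of $T$ joins a vertex $a$ to a component $K$ of $T_{>a}$, replace it by the edge from $a$ to its smallest $H$-neighbor in $K$. Call the result $\hat T$. By downward induction on $a$, the graph $\hat T_{\ge a}$ is a forest whose components have the same vertex sets as those of $T_{\ge a}$. So $\hat T$ is a spanning tree. If it contained a broken circuit $a,x,\dots,b$, then $x$ and $b$ would be neighbors of $a$ in one component of $\hat T_{>a}$, with $b<x$. This is contrary to the construction, so $\hat T$ is an NBC set.

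Suppose that distinct trees $T$ and $T'$ have the same image, and take the largest $a$ with $T_{\ge a}\ne T'_{\ge a}$. Then $T_{>a}=T'_{>a}$, and some component $K$ of this forest contains distinct vertices $x,x'$ with $ax\in T$ and $ax'\in T'$. The path $w$ from $x$ to $x'$ in $K$ has at least $g-1$ vertices.

We claim that the parent $y$ of $x$ in $T$ is not in $K$. Otherwise $a$ is a child of $x$. Since $y>a$, the vertex $y$ is not the root, and so the address of $a$ ends with $y,x,a$. This is a copy of $231$ or $321$, which proves the claim. Hence $w$ leads away from the root of $T$, and $w\in\cC$. The same argument for $T'$ gives $\overline w\in\cC$, a contradiction.
\end{proof}

\begin{exa}
If $w$ and $\overline w$ both avoid $231$ and $321$, then the middle entry of every three-term subsequence of $w$ is its smallest. This is impossible when $w$ has length $4$. So $\Pi=\{231,321\}$ satisfies~\eqref{bound} on all graphs of girth at least $5$.
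\end{exa}

\begin{proof}[Proof (of Theorem~\ref{mainbound}(a))]
If $12,21\in\cC$, then $f_2^\Pi(K_3)=3>2=\nbc_2(K_3)$. If $21\notin\cC$, apply Lemma~\ref{inject} with $g=3$. The case $12\notin\cC$ follows by~\eqref{flip}.
\end{proof}

The classes in Theorem~\ref{mainbound}(a) consist of the increasing words, or of the decreasing words, of length at most $h$, where $1\le h\le\infty$. Below, the conditions involving $h$ are vacuous when $h=\infty$.

\begin{thm}\label{equality}
For the increasing class, $F^\Pi(G,t)=(-1)^nP(G,-t)$ if and only if the order is a PEO and $G$ has no increasing path with $h+1$ edges. For the decreasing class, this identity holds if and only if
\begin{enumerate}[label=(\roman*)]
\item $uw\in E(G)$ whenever $u<v<w$ and $uv,vw\in E(G)$;
\item the larger neighbors of $v$ form a clique whenever $v$ is not the smallest vertex of its component; and
\item $G$ has no path $r,v_1,\dots,v_{h+1}$ with $r<v_{h+1}<\dots<v_1$.
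\end{enumerate}
\end{thm}

\begin{proof}
The forests for finite $h$ are among those for $h=\infty$, and the containment is proper exactly when $G$ has a path of the stated kind. Since~\eqref{bound} holds for $h=\infty$, it suffices to treat that case. For the increasing class this is Theorem~\ref{known}(b).

For the decreasing class, \eqref{blocks} and~\eqref{flip} show that equality holds if and only if $H^*$ has exactly $\mu(H)$ increasing spanning trees for every connected induced subgraph $H$. Every NBC set of a connected graph extends to an NBC spanning tree~\cite[Section 7.4]{Bj}, and subforests of increasing forests are increasing. So, by Theorem~\ref{known}(b), the condition is that each $H^*$ be ordered by a PEO.

In $H^*$, the neighbors preceding a vertex $v\ne\min H$ are its larger neighbors in $H$, together with $\min H$ if that is adjacent to $v$. These form a clique when (i) and (ii) hold. Conversely, we obtain (i) by taking $H=G[\{u,v,w\}]$, and (ii) by taking $H$ to be a component of $G$.
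\end{proof}

If $12,21\in\cC$ and $G$ contains a triangle, then $f_2^\Pi(G)>\nbc_2(G)$. So Theorem~\ref{equality} lists all pairs $(\Pi,G)$ in which $G$ has a triangle and $F^\Pi(G,t)=(-1)^nP(G,-t)$.

\section{Triangle-free graphs}\label{trifree}

We now prove Theorem~\ref{mainbound}(b). For the classes not covered by Lemma~\ref{inject}, we will remove the root and argue by induction.

\begin{defn}
Let $A$ be an independent set of vertices in a graph $H$. A \emph{planted tree} is a spanning tree of $H$ together with a vertex $a\in A$, its \emph{top}, such that every path starting at $a$ lies in $\cC$. Here $a$ counts as an entry of the path. Let $\pl(H,A)$ be the number of planted trees.
\end{defn}

In a planted tree, parents and children are taken relative to the top.

\begin{lem}\label{planted}
Suppose that $132,321\notin\cC$, and that $\cC$ contains none of the pairs in~\eqref{pairs3} and~\eqref{pairs4}. Then $\pl(H,A)\le\mu(H)$ for every triangle-free $H$ and every independent set $A$.
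\end{lem}

\begin{proof}
We induct on $|V(H)|+|E(H)|$. We may assume that $H$ is connected with at least two vertices, that $A$ is nonempty, and that every element of $A$ is the top of some planted tree.

We first show that it suffices to find a vertex $v\notin A$ that has no grandchild in any planted tree. The neighborhood $N(v)$ is independent, so applying~\eqref{dc} to each edge at $v$ in turn gives
\begin{equation}\label{expand}
\mu(H)=\sum_{\emptyset\ne B\subseteq N(v)}\mu\big((H-v)/B\big),
\end{equation}
where $/B$ identifies the vertices of $B$. Consider the planted trees in which $B$ is the set of neighbors of $v$. They all give $v$ the same parent $p$, since two different parents $p,p'$ would put both $p,v,p'$ and $p',v,p$ in $\cC$, contrary to~\eqref{pairs3}. Deleting $v$ and its children maps these trees injectively to planted trees of $H'=H-v-(B\setminus\{p\})$. By induction there are at most $\mu(H')$ of them. Since $H'$ is a spanning subgraph of $(H-v)/B$, summing over $B$ and using~\eqref{expand} gives the inequality.

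Suppose that $312\notin\cC$. As $321\notin\cC$ also, the largest vertex $v$ never has a grandchild. If $v\notin A$ we are done. If $v\in A$, then a planted tree with top $v$ is a star centered at $v$. So $H$ is this star, $A=\{v\}$, and $\pl(H,A)=1=\mu(H)$.

We may now assume that $312\in\cC$, so that $213\notin\cC$. A word avoiding $132$, $213$, and $321$ consists of its first entry, then the larger entries in increasing order, then the smaller entries in increasing order. Thus a planted tree with top $a$ is increasing for the order $<_a$ obtained by rotating the vertex order so that it begins at $a$. The cyclic successor $a^+$ of $a$ must then be a child of $a$. Hence $a^+\notin A$ for all $a\in A$.

The only possible words of length $4$ in $\cC$ are $1234$, $2341$, $3412$, and $4123$. By~\eqref{pairs4}, one of the following cases applies.

Case 1: $1234,4123\notin\cC$. Let $v$ be the smallest vertex outside $A$. Since $A$ contains no two consecutive vertices, at most one vertex is smaller than $v$. If $v$ had a grandchild, it would be the second entry of a copy of $2341$ or $3412$, and so would exceed at least two vertices. Thus $v$ is a vertex of the kind we wanted.

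Case 2: $2341,3412\notin\cC$. Let $v$ be the largest vertex outside $A$. At most one vertex is larger, so $v$ cannot be the second entry of a copy of $1234$ or $4123$. Again $v$ has no grandchild.

Case 3: $1234,2341\notin\cC$, or $3412,4123\notin\cC$. Take $a=\max A$ in the first situation and $a=\min A$ in the second, and let $e=aa^+$. Suppose that a planted tree with top $b\ne a$ contains $e$. Since $b\ne a^+$, we have $a<_ba^+$, so $a$ is the parent of $a^+$. As $a$ and $b$ are not adjacent, the path from $b$ to $a^+$ has a subsequence $b,x,a,a^+$. This is a copy of $1234$ or $2341$ if $b<a$, and of $3412$ or $4123$ if $b>a$, a contradiction. By induction, the planted trees with top other than $a$ therefore number at most $\mu(H-e)$.

Those with top $a$ all contain $e$. Contracting $e$ creates no parallel edges, so it turns them into distinct spanning trees of $H/e$ that are increasing for $<_a$. There are at most $\mu(H/e)$ of these by Theorem~\ref{known}(b). Now apply~\eqref{dc}.
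\end{proof}

\begin{proof}[Proof (of Theorem~\ref{mainbound}(b))]
Suppose that $\cC$ contains a pair $w,\overline w$ from~\eqref{pairs3}. Join a new smallest vertex $r$ to both ends of the path $w$. All four spanning trees of this $4$-cycle are $\Pi$-forests, while $\mu(C_4)=3$.

Next suppose that $\cC$ contains a pair from~\eqref{pairs4}. It has the form $w_1w_2w_3w_4$, $w_3w_4w_1w_2$, and it forces $12,21\in\cC$. Form $K_{2,3}$ by joining a new smallest vertex $r$ to the vertices $w_1,w_3$ of the cycle $w_1,w_2,w_3,w_4$. The four spanning trees using both edges at $r$ are $\Pi$-forests. So are the two containing the path $r,w_1,w_2,w_3$ and the two containing $r,w_3,w_4,w_1$. This gives eight trees, while $\mu(K_{2,3})=7$.

Conversely, suppose that $\cC$ contains none of the pairs. The list is invariant under $*$, so by~\eqref{flip} we may assume that $321\notin\cC$. If $231\notin\cC$, apply Lemma~\ref{inject} with $g=4$. Otherwise $132\notin\cC$, and Lemma~\ref{planted} is available. Let $G$ be triangle-free with smallest vertex $r$. Deleting $r$ from spanning trees gives
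\[
\tr_\cC(G)=\sum\prod_B\pl\big(G[B],B\cap N(r)\big)\le\sum\prod_B\mu(G[B]),
\]
with sums over the partitions of $V(G)\setminus\{r\}$ whose blocks all meet $N(r)$. A spanning tree is NBC exactly when each branch at $r$ is NBC and is attached through its smallest vertex in $N(r)$. So the last sum is $\mu(G)$.
\end{proof}

\section{Switches and connectors}\label{parts}

Throughout this section we assume that $\Pi\ne\emptyset$ and $21\in\cC$. We will build graphs containing special vertices with two possible states, in such a way that the $\Pi$-forests are counted by a spin system on those vertices.

Let $\sigma$ be a shortest permutation outside $\cC$, and let $k\ge2$ be its length. Words now have real entries, and commas denote concatenation.

\begin{lem}\label{words}
There are positive numbers $y,y'$ and nonempty words $s,s'$ with positive entries, all of these numbers being distinct, such that
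\[
(s,0),\ (s',0)\in\cC
\qquad\text{and}\qquad
(y,s,0),\ (y',s',0),\ (s,0,\overline{s'},-1)\notin\cC.
\]
\end{lem}

\begin{proof}
The word $(\sigma,0)$ is not in $\cC$, but it ends with a copy of $21$. So its longest suffix in $\cC$ has the form $(p,0)$ with $p$ nonempty, and this suffix is preceded by some entry $e$. For $1\le j\le k$, choose a copy $(y_j,s_j)$ of $(e,p)$ with entries strictly between $\sigma_j$ and $\sigma_j+1$. Put
\[
w_j=(s_1,-1,\overline{s_2},-2,\dots,\overline{s_j},-j).
\]
Then $w_1\in\cC$, while $w_k$ contains $\sigma$. Choose $j$ with $w_j\in\cC$ and $w_{j+1}\notin\cC$. Add $j$ to all the numbers, and take $(s,0)=w_j$, $y=y_1$, $s'=s_{j+1}$, and $y'=y_{j+1}$. Both $(y,s,0)$ and $(y',s',0)$ contain $(e,p,0)$, and $(s,0,\overline{s'},-1)=w_{j+1}$.
\end{proof}

Let $p$ be a nonempty positive word with $(p,0)\in\cC$. A \emph{tail for $p$} is a positive word $\tau$ of length less than $k$ such that $(p,0,\tau)$ is not in $\cC$, but is in $\cC$ once its last entry is removed. Tails exist: take a word that completes one entry of $p$ to a copy of $\sigma$, and shorten it as necessary. We choose their entries different from all numbers used so far.

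Suppose that a tail of length $i$ is attached, as a path, to a smaller vertex $z$. Words of length less than $k$ are always in $\cC$. So the generating polynomial, by number of edges, for the permitted edge sets of this path is
\begin{equation}\label{tail}
(1+x)^i\ \text{ if $z$ is a root},\qquad (1+x)^i-x^i\ \text{ if $z$ has address $(p,0)$}.
\end{equation}

Our graphs will be assembled from trees, called \emph{parts}, which meet only at \emph{hubs}. Each vertex gets a real \emph{height}, and the vertex order refines the order by height. Ties are broken in the same way in all copies of a part. A \emph{left hub} has height $-3$ and a \emph{right hub} has height $-1$. There are three kinds of parts.

\begin{itemize}
\item A \emph{switch} of size $R$ at a left hub consists of $R$ neighbors of the hub of height $y$, each having $R$ leaves of height $-4$. These leaves are the hub's \emph{anchors}. At a right hub we use the heights $y'$ and $-2$ instead.
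\item A \emph{connector} joins a left hub $u$ to a right hub $v$ by a \emph{main path} with heights $(-3,s,0,\overline{s'},-1)$. Its vertex $z$ of height $0$ divides this into a \emph{left path} and a \emph{right path}. At $z$ we attach $L$ copies of a tail $\tau$ for $s$, and $L$ copies of a tail $\tau'$ for $s'$.
\item A \emph{weight} at a right hub is a tail for the one-letter word $y'$. A weight at a left hub is a copy of the left path with some number of copies of $\tau$ attached at its end $z$.
\end{itemize}

In a forest, a hub is \emph{off}, or in state $0$, if it is a root. It is \emph{on}, or in state $1$, if its root is one of its anchors. In that case its address has heights $(y,-3)$ or $(y',-1)$.

Let $S_\alpha(x)$ count by edges the $\Pi$-forests of a switch whose hub has state $\alpha$. Given states for its hubs, call a set of edges of a weight or connector \emph{admissible} if it gives every vertex an address in $\cC$ and does not contain a whole main path. Let $W_\alpha(x)$ count by edges the admissible sets of a weight whose hub has state $\alpha$. Let $M_{\alpha\beta}(x)$ do the same for a connector when $u$ has state $\alpha$ and $v$ has state $\beta$. The empty set is always admissible.

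\begin{prop}\label{product}
Let $X$ be a bipartite graph with color classes $U$ and $V$. Form $G$ by making the vertices of $U$ left hubs and those of $V$ right hubs, replacing each edge by a connector, and attaching one switch and any number of weights to each hub. Then every hub is on or off in every $\Pi$-forest of $G$. The forests with given states $\omega$ are counted by
\[
\prod_{w\in U\cup V}Z_{w,\omega_w}(x)\prod_{uv\in E(X)}M_{\omega_u\omega_v}(x),
\]
where $Z_{w,\alpha}$ is the product of the polynomials $S_\alpha$ and $W_\alpha$ for the switch and weights at $w$.
\end{prop}

\begin{proof}
Suppose that a tree of a $\Pi$-forest contains two hubs. Then it contains a left hub, so its root is a left hub $u$ or an anchor of such a hub $u$. The tree must contain the main path from $u$ to some right hub $v$. But then the address of $v$ ends with $(s,0,\overline{s'},-1)$, contradicting Lemma~\ref{words}.

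So each tree has at most one hub. The other vertices of weights and connectors have nonnegative height, so the root of a tree containing a hub is that hub or one of its anchors. The pattern of any address is now determined by the states and the edges chosen in a single part. Conversely, any choices in the parts that are counted by the product form a $\Pi$-forest with states $\omega$, since every cycle of $G$ contains a main path.
\end{proof}

We need one property of each kind of part. The first says that a switch can favor the on state as strongly as we like.

\begin{lem}\label{switch}
The number $\lambda(R)=\log\big(S_1(1)/S_0(1)\big)$ tends to infinity with $R$.
\end{lem}

\begin{proof}
If the hub is off, then each of its neighbors is joined either to the hub alone or to an arbitrary set of its anchors. The resulting addresses have length $1$ or pattern $21$, so $S_0(1)=(2^R+1)^R$. Counting the forests with exactly one edge at the hub gives $S_1(1)\ge R(2^R-1)2^{R(R-1)}$. The ratio is at least $R(1-2^{-R})(1+2^{-R})^{-R}$.
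\end{proof}

The second says that a connector makes its two hubs interact.

\begin{lem}\label{connector}
For some $L$ we have $M_{00}(1)M_{11}(1)\ne M_{01}(1)M_{10}(1)$.
\end{lem}

\begin{proof}
Suppose that $u$ has state $\alpha$. Let $a_\alpha$ be the number of admissible proper subsets of the left path when $z$ is a root, and let $a'_\alpha$ be the number when $z$ has address $(s',0)$. Define $b_\beta$ and $b'_\beta$ for the right path in the same way, using the address $(s,0)$. All these numbers are positive.

Let $Q$, $\theta Q$, and $\theta'Q$ count the admissible subsets of one copy of $\tau$ together with one copy of $\tau'$ when $z$ is a root, has address $(s,0)$, and has address $(s',0)$, respectively. By~\eqref{tail} we have $0<\theta,\theta'<1$.

If neither path is present in full, then $z$ is a root. By Lemma~\ref{words}, the whole left path is allowed exactly when $u$ is off, and the whole right path exactly when $v$ is off. They are never both present. Therefore
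\[
Q^{-L}M_{\alpha\beta}(1)=a_\alpha b_\beta+(1-\alpha)\,\theta^Lb'_\beta+(1-\beta)\,\theta'^{L}a'_\alpha .
\]
The determinant of this $2\times2$ matrix is
\[
a_1(b_1b'_0-b_0b'_1)\,\theta^L+b_1(a_1a'_0-a_0a'_1)\,\theta'^{L}-a'_1b'_1(\theta\theta')^L.
\]
The last coefficient is nonzero, and $\theta\theta'$ differs from both $\theta$ and $\theta'$. Since distinct exponential functions of $L$ are linearly independent, the determinant does not vanish for all $L$.
\end{proof}

The third will let us change the typical number of edges without changing the relative frequency of the two states by much. Define the \emph{cost} and \emph{drift} of a weight by
\[
\kappa=\log\frac{W_0(1)}{W_1(1)},\qquad \delta=\frac{W_0'(1)}{W_0(1)}-\frac{W_1'(1)}{W_1(1)}.
\]
So $\delta$ is the difference between the mean sizes of an admissible set in the two states.

\begin{lem}\label{weights}
All weights have positive cost, and there are two weights at a left hub with different values of $\delta/\kappa$.
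\end{lem}

\begin{proof}
For a right hub, the cost is positive by~\eqref{tail}. Consider a weight at a left hub with $l$ copies of $\tau$. Let $i$ be the length of $\tau$, and let $\ell$ be the number of edges in the left path. Let $A_\alpha(x)$ count by edges the sets that were counted by $a_\alpha$. As in the previous proof,
\[
\frac{W_0(x)}{W_1(x)}=\frac{A_0(x)}{A_1(x)}\left(1+\frac{x^\ell\psi(x)^l}{A_0(x)}\right),
\qquad\text{where }\psi(x)=1-\Big(\frac{x}{1+x}\Big)^i.
\]
Turning the hub on only adds entries to addresses. So $a_0\ge a_1$, and the cost $\kappa_l$ is positive. Since $0<\psi(1)<1$, the costs and drifts have limits $\kappa_\infty$ and $\delta_\infty$ as $l\to\infty$, and
\[
\frac{\delta_l-\delta_\infty}{\kappa_l-\kappa_\infty}\sim l\,\frac{\psi'(1)}{\psi(1)}\longrightarrow-\infty .
\]
If $\delta_l/\kappa_l$ were constant, then this quotient would equal the same constant.
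\end{proof}

\section{Unimodality and roots}\label{uni}

In this section we produce graphs whose $\Pi$-forests fall into two families of comparable cardinality and very different typical sizes.

We use two standard results. The first is Hoeffding's inequality~\cite{Ho}: a sum of $O(N)$ independent, uniformly bounded random variables differs from its mean by more than a fixed positive multiple of $N$ with probability $e^{-\Omega(N)}$.

The second is due to Lubotzky, Phillips, and Sarnak~\cite{LPS}. For each prime $p\equiv1\pmod4$ there is a sequence of $(p+1)$-regular bipartite graphs, with girth tending to infinity, whose second largest eigenvalue is at most $2\sqrt p$. Put $d=p+1$ and suppose that $p\ge17$. By the usual eigenvalue bound on cuts~\cite[Section 4]{HLW}, any set $S$ of vertices in such a graph with $2N$ vertices is joined to its complement by at least
\begin{equation}\label{cut}
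\frac d2\cdot\frac{|S|\,(2N-|S|)}{2N}
\end{equation}
edges.

\begin{prop}\label{twophases}
Suppose that $\Pi\ne\emptyset$ and $\cC\ne\cI$, and let $0<\ep<1/10$. There are constants $c>0$ and $D\ne0$ and, for infinitely many $N$, bipartite graphs $G_N$ with girth tending to infinity and numbers $\nu_N$ with the following property. Let $Y$ be the number of edges in a uniformly random $\Pi$-forest of $G_N$. Then each of the events
\[
|Y-\nu_N|\le3\ep|D|N,\qquad |Y-\nu_N-DN|\le3\ep|D|N
\]
has probability at least $c$, and the probability that neither occurs is at most $e^{-cN}$.
\end{prop}

\begin{proof}
First suppose that $21\notin\cC$, so that $\cC$ consists of the increasing words of length at most some finite $h$. Let $G_N$ be the tree in which a vertex $v$ has $a$ smaller leaves and starts $N$ increasing paths with $h$ edges each. A $\Pi$-forest uses at most one edge from $v$ to a smaller leaf, and if it uses one then none of the $N$ paths is present in full. So the forests are counted by
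\[
(1+x)^{hN}+ax\big((1+x)^h-x^h\big)^N.
\]
For $a=\lceil(1-2^{-h})^{-N}\rceil$, each summand accounts for at least a third of the forests. Their mean sizes are $hN/2$ and $1+hN/2-DN$, where $D=h/(2^{h+1}-2)$. Hoeffding's inequality finishes this case.

Now suppose that $21\in\cC$. Fix a connector as in Lemma~\ref{connector}, a weight for right hubs, and the two weights of Lemma~\ref{weights}. Let $K$ be the largest of the three costs. We apply Proposition~\ref{product} to a $d$-regular graph $X$ as above, with $|U|=|V|=N$. The resulting graph $G_N$ is bipartite, and its girth is at least that of $X$.

Put $\eta_u=2\omega_u-1$ for $u\in U$ and $\eta_v=\pm(2\omega_v-1)$ for $v\in V$. By Lemma~\ref{connector}, one choice of the sign gives
\[
\log M_{\omega_u\omega_v}(1)=\text{constant}+J\eta_u\eta_v+b\eta_u+b'\eta_v\qquad\text{with }J>0.
\]
So the probability of $\eta$ is proportional to
\begin{equation}\label{ising}
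\exp\Big(J\sum_{uv\in E(X)}\eta_u\eta_v+\sum_wH_w\eta_w\Big),
\end{equation}
where $H_u=db+\lambda_u/2$ and $H_v=db'\pm\lambda_v/2$. Here $\lambda_w$ is $\lambda(R)$ for the switch at $w$, minus the total cost of the weights at $w$. Since $J$ and $K$ do not depend on $d$, we can fix $d$ so that $Jd\ep/2\ge12K+3$.

\emph{Choosing the switches and weights.} By Lemma~\ref{switch} we can make $\lambda_w$ arbitrarily large, and each weight then changes $H_w$ by at most $K/2$. So we may equip all right hubs alike, with $|H_v|\le K$. At the left hubs we use a switch of large size $R$ and copies of one of the two weights. A left hub of \emph{type $+$} has $n_+$ copies, chosen so that $2K\le H_u\le3K$. One of \emph{type $-$} has $n_-$ copies, chosen so that $-3K\le H_u\le-2K$. Then $n_\pm=\lambda(R)/\kappa+O(1)$, where the error is bounded independently of $R$.

Let $\Delta(R)=S_1'(1)/S_1(1)-S_0'(1)/S_0(1)$. Turning on a left hub of either type changes the mean number of edges in its switch and weights by
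\[
\Delta(R)-n_\pm\delta=D+O(1),\qquad\text{where }D=\Delta(R)-\lambda(R)\,\delta/\kappa .
\]
Let $\nu_N$ be the mean of $Y$ given that all hubs are off. It follows that, for any assignment of types,
\begin{equation}\label{mean}
\big|\,\mathbb E[Y\mid\eta]-\nu_N-D\cdot\#\{u\in U:\eta_u=1\}\big|\le CN .
\end{equation}
The constant $C$ accounts for the $O(1)$ term, the right hubs, and the connectors, and it does not depend on $R$ or $N$. We have two different values of $\delta/\kappa$ at our disposal, and $\lambda(R)\to\infty$. So we can fix $R$ and the weight in such a way that $|D|>C/\ep$.

\emph{Separating the phases.} Let $\Omega_+$ be the event that fewer than $\ep N$ of the $\eta_w$ equal $-1$, and let $\Omega_-=-\Omega_+$. If $\eta$ is in neither, then by~\eqref{cut} at least $d\ep N/4$ edges of $X$ have ends of opposite signs. Comparing~\eqref{ising} with its value at $\eta\equiv1$, and using $|H_w|\le3K$, shows that
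\[
1-\Pr(\Omega_+)-\Pr(\Omega_-)\le4^N\exp(-Jd\ep N/2+12KN)\le e^{-N}.
\]

\emph{Balancing the phases.} If all left hubs have type $+$, then every $\eta\in\Omega_+$ satisfies $\sum_wH_w\eta_w\ge KN-6K\ep N>0$. So $\eta$ is more likely than $-\eta$, and $\Pr(\Omega_+)>\Pr(\Omega_-)$. If all have type $-$, the opposite inequality holds. Changing the type of one hub changes $H_u$ by at most $6K$, and hence changes $\Pr(\Omega_+)/\Pr(\Omega_-)$ by a factor of at most $e^{12K}$. Some assignment of types therefore puts this ratio between $e^{-12K}$ and $e^{12K}$. We use that assignment.

By~\eqref{mean}, the conditional mean $\mathbb E[Y\mid\eta]$ is within $2\ep|D|N$ of $\nu_N$ on $\Omega_-$, and within the same distance of $\nu_N+DN$ on $\Omega_+$. Given $\eta$, Proposition~\ref{product} expresses $Y$ as a sum of $O(N)$ independent variables, one for each part. The sizes of the parts do not depend on $N$, so Hoeffding's inequality completes the proof.
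\end{proof}

\begin{proof}[Proof (of Theorem~\ref{mainuni})]
Removing the edge to a non-root leaf of a $\Pi$-forest leaves a $\Pi$-forest. So the sequence has no internal zeros, and log-concavity implies unimodality. If $\cC=\cI$, log-concavity follows from Theorem~\ref{known}(a) and Newton's inequalities. If $\Pi=\emptyset$, we are counting the independent sets of a graphic matroid by size. Lenz~\cite{Le}, building on the work of Huh and Katz, proved that these numbers are log-concave for every representable matroid.

For any other $\Pi$, apply Proposition~\ref{twophases} with $\ep<1/(12j)$, and let $G$ be the disjoint union of $j$ copies of $G_N$. The size of a random $\Pi$-forest of $G$ is the sum of $j$ independent copies of $Y$. Consider the intervals of radius $|D|N/4$ centered at $j\nu_N+iDN$, for $0\le i\le j$. Each has probability at least $c^j$, so each contains an integer of probability $\Omega(1/N)$. Between consecutive intervals there are integers, and they have probability at most $je^{-cN}$. For large $N$ this gives the required indices, and the girth is at least $g$.
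\end{proof}

\begin{proof}[Proof (of Theorem~\ref{mainroots})]
Theorem~\ref{known} shows that (d) implies (a) and (c), and (a) clearly implies (b). If (b) holds, then the coefficients are always log-concave, so $\Pi=\emptyset$ or $\cC=\cI$ by Theorem~\ref{mainuni}. The first possibility is ruled out by the triangle. Finally, suppose that (c) holds. Applying it to increasing paths gives $\cI\subseteq\cC$, and applying it to the triangle then gives $21\notin\cC$.
\end{proof}

The questions of~\cite{HMS} also make sense for a single graph $G$, and we do not settle them completely in that form. We can, however, answer the accompanying question of when a polynomial $F^\Pi(G,t)$ with only integer roots can have a root other than $0$ and $-1$. Part (a) below uses the argument given for tight forests in~\cite[Proposition 5.12]{HMS}.

\begin{prop}\label{single}
Let $\Pi$ be a set of patterns.
\begin{enumerate}
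\item If $12,21\in\cC$, then $F^\Pi(G,t)$ has only integer roots if and only if every set of edges of $G$ is a $\Pi$-forest. In that case every root is $0$ or $-1$.
\item Otherwise there is a path $G$ with $F^\Pi(G,t)=t^2(t+2)$.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Suppose that $G$ has $q$ edges and that $F^\Pi(G,t)=\prod_i(t+a_i)$ with integers $a_i$. All edge sets of size at most two are $\Pi$-forests, so $\sum a_i=q$ and $\sum a_i^2=q^2-2\binom q2=q$. Hence each $a_i$ is $0$ or $1$, and $f_m^\Pi(G)=\binom qm$. The converse is clear.

(b) Take the path $1,3,2$ if $21\notin\cC$, and the path $1,2,3$ if $12\notin\cC$.
\end{proof}

For the classes in part (b), a description of all graphs with integer roots runs into a classical Diophantine problem.

\begin{exa}
Let $\cC$ consist of the increasing words of length at most $h$. Given positive integers $d_1,\dots,d_{h+1}$, take a path $v_1<\dots<v_{h+1}$ and attach leaves smaller than $v_1$, so that $v_i$ has $d_i$ smaller neighbors. Exactly $d_1$ increasing forests of this tree have an address that is too long, and each has $h+1$ edges. So
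\[
F^\Pi(G,t)=t^{n-h-1}\Big(\prod_i(t+d_i)-d_1\Big).
\]
If this has only integer roots, then we have two polynomials $\prod(t+d_i)$ and $\prod(t+a_i)$ of degree $h+1$, with integer roots, whose difference is a positive constant. This is an \emph{ideal solution} of size $h+1$ to the Prouhet--Tarry--Escott problem. Conversely, any ideal solution can be translated so that its smallest $d_i$ equals the constant, and it then comes from such a tree. Whether ideal solutions exist in every size is a long-standing open problem; see~\cite[Chapter 11]{Bo}.
\end{exa}

We finish with two problems. Lemma~\ref{inject} applies to every girth, but our classification covers only the first two cases.

\begin{question}
Given $g\ge5$, which sets $\Pi$ satisfy~\eqref{bound} on all graphs of girth at least $g$? Is there a finite list of graphs on which it suffices to check?
\end{question}

When $21\in\cC$, the graphs in Theorem~\ref{mainuni} have large girth, but the proof depends on their cycles.

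\begin{question}
For which $\Pi$ is the sequence $f_m^\Pi(T)$ unimodal for every tree $T$?
\end{question}

\end{document}
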